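\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem,times}

\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}
\def\F{\mathbb{F}}\def\K{\mathbb{K}}\def\SG{\mathfrak{S}}
\def\MQSym{\mathbf{MQSym}}\def\MS{\mathbf{MS}}
\def\End{\operatorname{End}}\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}\def\Tor{\operatorname{Tor}}
\def\sgn{\operatorname{sgn}}
\def\Sb{\overline{S}}\def\ida{\mathfrak{a}}\def\Kos{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}}
\def\Proof{\noindent{\it Proof -- }}
\def\qed{\hfill\rule{2mm}{2mm}\bigskip}

\title{\LARGE\sf Matrix Quasi-Symmetric Functions\\
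and Howe Duality in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duchamp, Hivert and Thibon proved that, over $\C$, matrix quasi-symmetric
functions map onto the commutant of $GL(V)$ in the tensor algebra
$T(S^+V)$. This article determines the exact range of validity of their
theorem over every commutative ring. In characteristic $p$, with
$\dim V=n$, it holds in degree $d$ if and only if
$d\le\max\{n,\,p-1,\,(n-1)(p-2)+1\}$, and the kernel is spanned by
determinantal elements if and only if $d\le n(p-1)$. These are the first
two cases of a sharp theorem on the torsion of extension groups between
tensor products of symmetric powers. Finally, we list all the
$(n,k,p,d)$ for which Howe duality holds on $S^d(\K^n\otimes\K^k)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the lower arrow of the commutative diagram
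$$
\begin{array}{ccc}
\K\SG_d & \longrightarrow & \End_{GL(V)}(V^{\otimes d})\\[1mm]
\big\downarrow & & \big\downarrow\\
\MQSym_d & \stackrel{\phi_d}{\longrightarrow} & \End_{GL(V)}(T_d)
\end{array}
$$
in which $V=\K^n$, $T_d$ is the component of degree $d$ of $T(S^+V)$,
and $\MQSym$ is the algebra of matrix quasi-symmetric functions. The
last theorem of Duchamp, Hivert and Thibon \cite[Section 5]{DHT} says
that for $\K=\C$, the map $\phi_d$ is always onto, and that it is
one-to-one for $d\le n$. This is their interpretation of $\MQSym$ as a
convolution algebra.

Everything here is defined over $\Z$, and we determine what becomes of
the theorem over any commutative ring. For a field of characteristic
$p$, with $GL(V)$ regarded as an algebraic group, the answer is given
by the following table. Each condition is necessary and sufficient.

\begin{center}
{\footnotesize
\begin{tabular}{|l|l|}
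\hline
Property & Range\\
\hline\hline
$\phi_d$ is one-to-one & $d\le n$\\
\hline
$\ker\phi_d$ is spanned by determinantal elements & $d\le n(p-1)$\\
\hline
$\phi_d$ is onto & $d\le\max\{n,\,p-1,\,(n-1)(p-2)+1\}$\\
\hline
$\Ext^{m-1}_{GL(V)}(T_d,T_d)=0$, where $2\le m\le\min(n-1,p-2)$
 & $d<p+(n-1-m)(p-1-m)$\\
\hline
\end{tabular}}
\end{center}

The last three lines come from one statement over the integers
(Theorem \ref{th:Z}). The third line also holds for the finite groups
$GL_n(\F_q)$, except when $q=2$ and $d=n\ge2$.

Some cases are classical. For $d<p$, polynomial representations are
semisimple, and for $d\le n$, the module $T_d$ is injective over the
Schur algebra \cite{Gr,Do2}. This accounts for the range
$d\le\max(n,p-1)$, whereas the true bound is of order $np$. The upper
arrow of the diagram is onto in all characteristics, by De Concini and
Procesi \cite{DP}. So is the analogue of $\phi_d$ for exterior powers,
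by the theory of tilting modules (Donkin \cite{Do1}, see also
\cite[Theorem 4.14]{BEEO}).

Symmetric powers need not be tilting, and failures of surjectivity have
been observed in neighbouring problems. Davidson, Kujawa and Muth
\cite[Remark 6.7.3]{DKM} note one for webs of type $P$, and Tange
\cite{Ta} finds one for invariants of vectors and covectors in divided
power algebras. The bound $n(p-1)$ also occurs in the work of Fang
\cite{Fa} on the dominant dimension of Schur algebras. To our knowledge,
the exact ranges in the last three lines of the table are new.
\medskip

The first step is to read $\phi_d$ on a Grassmannian, as the map from
the divided powers of a vector space to the sections of the divided
powers of the tautological quotient bundle. (On projective spaces, the
cohomology of such divided powers has been studied by Gao and Raicu
\cite{GR}.) A Koszul complex shows that all the obstructions lie in the
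cohomology of line bundles whose weight ends with multiples of $p$.

The next step, which is the heart of the matter, is a vanishing theorem
for these line bundles (Proposition \ref{pr:van}). It rests on the
reduction to $SL_2$ used by Demazure \cite{De} and Andersen \cite{An},
followed by a count of residues modulo $p$. Bott's theorem on
$\mathbb{P}^n$ then shows that the bounds cannot be improved.
\medskip

Finally, we bound the size of the matrices. The question is then whether
$GL_k$ spans the commutant of $GL_n$ on $S^d(\K^n\otimes\K^k)$, which
over $\C$ is Howe duality \cite{Ho}. Theorem \ref{th:howe} settles it
for all $n,k,p,d$. When $k>n\ge2$, there is exactly one case outside the
range of the table, namely $(n,k,p,d)=(2,3,3,4)$.

\section{Background}

\subsection{Integer matrices as operators}

Let $\K$ be a commutative ring, $n,d\ge1$, and $V=\K^n$ with basis
$x_1,\dots,x_n$. We write $G$ for the group scheme $GL(V)$. If $\K$ is
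an infinite field, $G$-morphisms are the same as $GL_n(\K)$-morphisms.
For $I=(i_1,\dots,i_k)\in\N^k$, let $|I|$ be the sum of its entries and
$S^IV=S^{i_1}V\otimes\cdots\otimes S^{i_k}V$. Thus
$T_d=\bigoplus S^IV$, where $I$ runs over the compositions of $d$, and
$$
S^d(V\otimes\K^k)=\bigoplus_{I\in\N^k,\ |I|=d}S^IV\,.
$$

Let $t=(t_{ij})$ be a $k\times N$ matrix of indeterminates, viewed as a
map from $\K^k$ to $\K^N$. Expand
\begin{equation}\label{eq:fA}
S^d(1\otimes t)=\sum_A\Big(\prod_{i,j}t_{ij}^{a_{ij}}\Big)f_A\,,
\end{equation}
where $A=(a_{ij})$ runs over the $k\times N$ matrices over $\N$ of sum
$d$. If $A$ has row sums $I$ and column sums $J$, then $f_A$ is a
$G$-morphism $S^IV\to S^JV$. It comultiplies the $i$th factor into
pieces of degrees $a_{i1},a_{i2},\dots$, and then multiplies together
the pieces of each column. Deleting zero rows or columns does not change
$f_A$, and a matrix having none is called \emph{packed}.

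The $\K$-module $\MQSym_d$ is free on the symbols $\MS_A$, for $A$
packed of sum $d$, and $\phi_d(\MS_A)=f_A$. It is shown in \cite{DHT}
that $\bigoplus\phi_d$ carries the product of $\MQSym$ to convolution.
As this is an identity between integer matrices, it holds over any $\K$.

\subsection{Divided and truncated powers}

Let $E$ be a free module or a vector bundle, of finite rank, with (local)
basis $(e_i)$. The divided power algebra $\Gamma(E)$ is the graded dual
of $S(E^*)$. It has a basis $e^{(a)}$ dual to the monomials, and
multiplication by $e_i$ is the transpose of the $i$th partial
derivative. The algebra homomorphism $S(E)\to\Gamma(E)$ sends $e^a$ to
$\prod a_i!\ e^{(a)}$.

Over $\F_p$, let $E^{(1)}$ be the Frobenius twist (the Frobenius
pull-back, for a bundle). It embeds in $S^pE$ as the span of the $p$th
powers. The \emph{truncated symmetric algebra} $\Sb(E)=S(E)/(E^{(1)})$
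is the image of $S(E)$ in $\Gamma(E)$. If $E$ has rank $n$, it vanishes
in degrees greater than $n(p-1)$.

Let $\mathfrak{j}\subset S(E^*)$ be the ideal generated by the $p$th
powers of the variables, and let $\Phi_s\subset\Gamma(E)$ be the
orthogonal of $\mathfrak{j}^{s+1}$. These $p$th powers form a regular
sequence, so that
$\mathfrak{j}^s/\mathfrak{j}^{s+1}=S^s(E^{*(1)})\otimes\Sb(E^*)$.
Dually,
\begin{equation}\label{eq:filt}
\Phi_s/\Phi_{s-1}\simeq\Gamma^s(E^{(1)})\otimes\Sb(E)\,.
\end{equation}
This is natural in $E$. It is an isomorphism of $S(E)$-modules, acting
on the second factor, because derivatives kill $p$th powers.

\subsection{Cohomology of $GL_n$ and of flag varieties}\label{sec:facts}

Let $\K$ be a field, $U=\K^k$ and $W=\K^N$ with $N>n$. We denote by $X$
the Grassmannian of $n$-dimensional quotients of $W$, with its
tautological sequence
$$
0\to R\to W\otimes\mathcal{O}_X\to Q\to0\,.
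$$
Let $Y$ be the variety of flags of quotients
$W=Q_N\to\cdots\to Q_1\to Q_0=0$, where $\dim Q_a=a$. Set
$L_a=\ker(Q_a\to Q_{a-1})$ and $L^\chi=\bigotimes L_a^{\chi_a}$ for
$\chi\in\Z^N$. The cohomology of a vector bundle on $X$ is that of its
pull-back to $Y$. There, $Q$ is filtered by $L_1,\dots,L_n$ and $R$ by
$L_{n+1},\dots,L_N$.

We write $z_{ij}$ for the standard basis of $U\otimes W$, and
$\ida\subset S(U\otimes W)$ for the ideal generated by the minors of
order $n+1$ of $(z_{ij})$. The following results will be used.

\begin{itemize}
\item[(F1)] Symmetric powers of $V$ and $V^*$ are dual Weyl modules.
Tensor products of dual Weyl modules have a good filtration, that is,
one by dual Weyl modules. A module with a good filtration has
$H^i(G,-)=0$ for $i>0$ \cite[II.4.13, II.4.21]{Ja}. Over $\Z$, the
cohomology groups of a finitely generated $G$-module are finitely
generated \cite[II.B.5]{Ja}.

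\item[(F2)] (Kempf) If $\lambda$ is a partition with at most $n$ parts,
the bundle $S_\lambda Q$ attached to the dual Weyl module of highest
weight $\lambda$ has no higher cohomology on $X$ \cite[II.4.5]{Ja}.

\item[(F3)] (Fundamental theorems of invariant theory) Contraction of
$V^*$ with $V$ identifies $S(U\otimes W)/\ida$ with
$\big(S(U\otimes V^*)\otimes S(V\otimes W)\big)^G$ \cite{DP}.

\item[(F4)] (Linkage for $GL_2$) In characteristic $p$, let $(u',v')$ be
the highest weight of a composition factor of the Weyl or dual Weyl
module of highest weight $(u,v)$. Then $u\ge u'\ge v'\ge v$,
$u'+v'=u+v$, and $\{u'+1,v'\}\equiv\{u+1,v\}$ as multisets of residues
modulo $p$ \cite[II.6.13]{Ja}.

\item[(F5)] (Bott) Let $\K=\Q$ and $N=n+1$. Let
$\nu=(\nu_1,\dots,\nu_n)$ be a partition, and put $\nu_0=\infty$. If
$1\le j\le n$ and $\nu_{n-j}\ge r-j>\nu_{n-j+1}$, then
$H^j(X,S_\nu Q\otimes R^{\otimes r})\ne0$ \cite[II.5.5]{Ja}.
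\end{itemize}

\section{The commutant over a commutative ring}

\subsection{Determinantal elements and an exotic morphism}

Let $B=(b_{ij})$ be a matrix over $\N$ of sum $d-n-1$. Choose rows
$i_0<\cdots<i_n$ and columns $j_0<\cdots<j_n$. For a permutation $\sigma$
of $\{0,\dots,n\}$, let $B_\sigma$ be obtained from $B$ by adding $1$ to
each of the entries $(i_a,j_{\sigma(a)})$.

\begin{definition}
When the $B_\sigma$ are packed, we call
\begin{equation}\label{eq:det}
\sum_\sigma\sgn(\sigma)\prod_{a=0}^n\big(b_{i_aj_{\sigma(a)}}+1\big)\,
\MS_{B_\sigma}
\end{equation}
a \emph{determinantal element} of $\MQSym_d$.
\end{definition}

Nonzero determinantal elements exist exactly when $d>n$: one can then
arrange that the $B_\sigma$ be permutation matrices. We shall see that
$\phi_d$ kills them. In characteristic $p$, there can be more relations,
and also more morphisms.

\begin{example}\label{ex:row}
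Let $A=[1\ 1\ \cdots\ 1]$. Then $f_A:S^dV\to V^{\otimes d}$ sends $x^a$
to $\prod a_i!$ times the sum of the words of evaluation $a$. It is
nonzero over $\Z$, and it vanishes modulo $p$ when $d>n(p-1)$. Since $A$
has one row, it occurs in no determinantal element.
\end{example}

\begin{example}
Let $n=2$ and $d=p\ge3$. For $h\in S^pV$, Euler's identity reads
$x_1\partial_1h+x_2\partial_2h=0$, so that $x_2$ divides $\partial_1h$.
The map
$$
h\longmapsto\frac{\partial_1h}{x_2}\otimes
(x_2\otimes x_1-x_1\otimes x_2)
$$
is a nonzero $G$-morphism $S^pV\to S^{(p-2,1,1)}V$. The only $f_A$
between these spaces is symmetric in the last two factors, so $\phi_p$
is not onto.
\end{example}

\subsection{The exact ranges}

For a prime $p$ and $m\ge0$, set
\begin{equation}
D(n,p)=\max\{n,\ p-1,\ (n-1)(p-2)+1\}\,,\qquad
d_m=p+(n-1-m)(p-1-m)\,.
\end{equation}
Thus $d_0=n(p-1)+1$. If $n=1$ or $p=2$, then
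$D(n,p)=\max(n,p-1)=n(p-1)$. Otherwise, $D(n,p)=d_1-1<n(p-1)$.

\begin{theorem}\label{th:field}
Let $\K$ be a field of characteristic $p$.
\begin{itemize}
\item[(i)] The kernel of $\phi_d$ is spanned by the determinantal
elements if and only if $d\le n(p-1)$. It is zero if and only if
$d\le n$.
\item[(ii)] The image of $\phi_d$ is $\End_G(T_d)$ if and only if
$d\le D(n,p)$.
\item[(iii)] The image of $\phi_d$ is the commutant of the abstract group
$GL_n(\K)$ if and only if $d\le D(n,p)$, except that it is smaller
than this commutant when $\K=\F_2$ and $d=n\ge2$.
\end{itemize}
\end{theorem}

To state the integral form of this result, we set, for any $\K$,
$$
E^{-1}(\K)=\ker\phi_d\,,\quad
E^0(\K)=\End_G(T_d)/\operatorname{im}\phi_d\,,\quad
E^i(\K)=\Ext^i_G(T_d,T_d)\quad(i\ge1)\,.
$$
Let $C$ be the Hochschild complex of $G$ over $\Z$ with coefficients in
$\End_\Z(T_d)$, augmented by $\MQSym_d$ in degree $-1$. It is a complex
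of free abelian groups, and $E^i(\K)=H^i(C\otimes\K)$. We therefore have
exact sequences
\begin{equation}\label{eq:uct}
0\to E^i(\Z)\otimes\K\to E^i(\K)\to\Tor_1^\Z(E^{i+1}(\Z),\K)\to0\,.
\end{equation}
They split into components indexed by the pairs $(I,J)$ of compositions.
By the theorem of \cite{DHT} and complete reducibility, $E^i(\C)=0$ for
$i\ge0$. Hence the $E^i(\Z)$, $i\ge0$, are torsion groups.

\begin{theorem}\label{th:Z}
Let $p$ be a prime.
\begin{itemize}
\item[(i)] If $d\le\max(n,p-1)$, no $E^m(\Z)$ has $p$-torsion.
\item[(ii)] For $0\le m\le\min(n-1,p-2)$, the group $E^m(\Z)$ has
$p$-torsion if and only if
$$
d\ge p+(n-1-m)(p-1-m)\,.
$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{co:ring}
Over a commutative ring $\K$, the image of $\phi_d$ is $\End_G(T_d)$ if
and only if every prime $p$ with $d>n(p-1)$ is invertible in $\K$, and
every prime $p$ with $d>D(n,p)$ is a non-zero-divisor in $\K$. Over
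$\Z$, this means $d\le n$.
\end{corollary}

\Proof By (\ref{eq:uct}), $\phi_d$ is onto if and only if
$E^0(\Z)\otimes\K$ and $\Tor_1^\Z(E^1(\Z),\K)$ both vanish. The first
vanishes when the primes dividing the order of the finite group
$E^0(\Z)$ are invertible, and only then. These are the $p$ with
$d>n(p-1)$. The second vanishes exactly when the torsion primes of
$E^1(\Z)$ are non-zero-divisors. A prime with $d\le n(p-1)$ is one of
them if and only if $d>D(n,p)$: use Theorem \ref{th:Z}(i) when $n=1$ or
$p=2$, and Theorem \ref{th:Z}(ii) otherwise. \qed

\begin{remark}
For $n\ge2$ and $p\ge3$, the case $m=1$ says that $\End_G(T_d)$ has a
larger dimension over $\F_p$ than over $\Q$ precisely when $d>D(n,p)$.
The failure of surjectivity is therefore not due to the choice of an
integral form of $\MQSym$. We do not describe the commutant beyond this
bound.
\end{remark}

The two theorems will be proved in Section \ref{sec:end}.

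\subsection{Translation to the Grassmannian}

Let $\K$ be a field. A finite dimensional polynomial representation $M$
of $GL_n$ can be evaluated on $V^*$ or on $Q$. The space
$\Gamma^d(U\otimes W)$ has the basis $z^{(A)}=\prod z_{ij}^{(a_{ij})}$,
and $W\otimes\mathcal{O}_X\to Q$ induces a map
$$
\psi:\ \Gamma^d(U\otimes W)\longrightarrow
H^0\big(X,\Gamma^d(U\otimes Q)\big)\,.
$$

\begin{lemma}\label{le:dict}
\begin{itemize}
\item[(i)] If $M$ is homogeneous of degree $d$, then for all $i$,
$$
H^i(X,M(Q))\simeq H^i\big(G,M(V^*)\otimes S^d(V\otimes W)\big)\,.
$$
\item[(ii)] The bundles $S^IQ$ have no higher cohomology, and
$H^0(X,S(U\otimes Q))=S(U\otimes W)/\ida$.
\item[(iii)] With $I\in\N^k$ and $J\in\N^N$ of sum $d$, one has
$$
H^i\big(X,\Gamma^d(U\otimes Q)\big)\simeq
\bigoplus_{I,J}\Ext^i_G(S^IV,S^JV)\,,
$$
and for $i=0$ this identifies $\psi(z^{(A)})$ with $f_A$.
\end{itemize}
\end{lemma}

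\Proof The affine space $\Hom(W,V^*)$ has coordinate ring
$S(V\otimes W)$. The surjections form a principal $G$-bundle over $X$,
for which the bundle associated with $V^*$ is $Q$. Their complement has
codimension $N-n+1\ge2$, which gives (i) for $i=0$. Both sides of (i)
are $\delta$-functors of $M$. By (F1) and (F2), both vanish for $i>0$
when $M=S^I$. Every $M$ embeds in a direct sum of such modules, since
the coordinate ring of the space of $n\times n$ matrices is one. Both
$\delta$-functors are thus universal, whence (i). With (F3), this also
proves (ii).

The isomorphism of (iii) is a case of (i), because
$\Gamma^d(U\otimes V^*)$ is dual to $S^d(V\otimes U^*)$. Let
$t=\sum t_{ij}z_{ij}$ be generic. The section $\psi(t^{(d)})$ is the
function $y\mapsto((1\otimes y)t)^{(d)}$ on $\Hom(W,V^*)$. Its pairing
with $h\in S^d(V\otimes U^*)$ is the function $y\mapsto h((1\otimes y)t)$,
which is $S^d(1\otimes t)(h)$. It remains to compare
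$t^{(d)}=\sum_A\prod t_{ij}^{a_{ij}}\,z^{(A)}$ with (\ref{eq:fA}). \qed

The element (\ref{eq:det}) corresponds to the product of $z^{(B)}$ by a
minor of order $n+1$. So, in each component $(I,J)$, the determinantal
elements span the ideal $\ida\,\Gamma(U\otimes W)$. This ideal is killed
by $\psi$, because $Q$ has rank $n$. Taking $\K=\Q$, we see that
$\phi_d$ kills the determinantal elements over $\Z$, hence over any ring.

\section{Vanishing theorems}

In this section, the ground field is $\F_p$.

\subsection{Straightening of weights}

Bott's algorithm is not valid in characteristic $p$. We shall use a
weaker version of it, in which a step may have several outcomes.

\begin{definition}
Let $\chi\in\N^N$, and suppose that $(x,y)=(\chi_a,\chi_{a+1})$ satisfies
$y\ge x+2$. A \emph{move at $a$} replaces $(x,y)$ by any pair $(x',y')$
such that
\begin{equation}\label{eq:move}
y-1\ge x'\ge y'\ge x+1\,,\qquad x'+y'=x+y\,,\qquad
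\{x'+1,y'\}\equiv\{x+1,y\}\pmod p\,.
\end{equation}
\end{definition}

Bott's move is $(x',y')=(y-1,x+1)$. The following lemma is a variant of
the argument by which Andersen proved the strong linkage principle
\cite{An}.

\begin{lemma}\label{le:moves}
If $\chi\in\N^N$ and $H^i(Y,L^\chi)\ne0$, some sequence of at most $i$
moves transforms $\chi$ into a partition.
\end{lemma}

\Proof We argue by induction on $i$. If $\chi$ is not a partition,
choose $a$ with $x=\chi_a<y=\chi_{a+1}$. Let $\pi:Y\to Y'$ be the map
which forgets $Q_a$. It is the projective bundle of
$E=\ker(Q_{a+1}\to Q_{a-1})$. For a $GL_2$-module $M$, consider on $Y'$
the bundle
$$
\mathcal{B}(M)=M(E)\otimes\bigotimes_{b\ne a,a+1}L_b^{\chi_b}\,.
$$
Since $L^\chi$ has degree $x-y<0$ on the fibres,
$H^i(Y,L^\chi)=H^{i-1}(Y',R^1\pi_*L^\chi)$. This forces $i\ge1$ and
$y\ge x+2$. Moreover,
$R^1\pi_*L^\chi=\mathcal{B}(\Gamma^{y-x-2}\otimes\det^{x+1})$ is attached
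to the Weyl module of highest weight $(y-1,x+1)$.

Call a simple $GL_2$-module \emph{admissible} if its highest weight
$(x',y')$ satisfies (\ref{eq:move}). By (F4), the composition factors of
our Weyl module are admissible. Let $i'$ be the least integer such that
$H^{i'}(Y',\mathcal{B}(M))\ne0$ for some admissible $M$. Then
$i'\le i-1$. Embed this $M$ in the dual Weyl module $\nabla$ with the
same highest weight $(x',y')$. The composition factors of $\nabla/M$
are admissible, again by (F4), so
$H^{i'-1}(Y',\mathcal{B}(\nabla/M))=0$. Therefore
$$
H^{i'}(Y,L^{\chi'})=H^{i'}(Y',\mathcal{B}(\nabla))\ne0\,,
$$
where $\chi'$ is obtained from $\chi$ by the move $(x,y)\to(x',y')$. The
induction hypothesis applies to $\chi'$. \qed

\subsection{Weights ending with multiples of $p$}

We say that $\chi\in\N^N$ has \emph{level} $s$ if
$\chi_{n+1},\dots,\chi_N$ are multiples of $p$ with sum $ps$.

\begin{proposition}\label{pr:van}
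Let $\chi$ have level $s\ge1$, and suppose that $H^i(Y,L^\chi)\ne0$.
\begin{itemize}
\item[(i)] One has $|\chi|>\max(n,p-1)$.
\item[(ii)] If $i\le s+m$, where $0\le m\le p-2$, then $|\chi|\ge d_m$.
\end{itemize}
\end{proposition}

\Proof Choose at most $i$ moves leading from $\chi$ to a partition
$\lambda$. A positive entry stays positive under a move, so $\lambda$
has more than $n$ nonzero parts. As $|\lambda|=|\chi|\ge ps$, we have (i).

For (ii), cut $[1,N]$ between $a$ and $a+1$ whenever no move is made at
$a$. This divides $[1,N]$ into intervals $P$, with
$\sum_P(\#P-1)\le i\le s+m$. Define $s_P$ by
$$
ps_P=\sum_{a\in P,\ a>n}\chi_a\,,
$$
so that $\sum s_P=s$. If every $P$ with $s_P\ge1$ had
$\#P-1\ge s_P+m+1$, we would get $\sum(\#P-1)\ge s+m+1$. Hence there is
an interval $P=[t,b]$ for which $\sigma=s_P$ and $r=\#P$ satisfy
\begin{equation}\label{eq:block}
\sigma\ge1\,,\qquad r\le\sigma+m+1\,,\qquad b\ge n+1\,.
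\end{equation}

We claim that $\lambda_t\ge p-m-1$. By (\ref{eq:move}), the moves
preserve both the sum and the multiset of residues of the numbers
$\chi_{b-j}+j$, $0\le j<r$. They therefore preserve the sum of their
quotients by $p$, and
$$
\sum_{j=0}^{r-1}\Big\lfloor\frac{\lambda_t+j}{p}\Big\rfloor
\ge\sum_{j=0}^{r-1}\Big\lfloor\frac{\lambda_{b-j}+j}{p}\Big\rfloor
=\sum_{j=0}^{r-1}\Big\lfloor\frac{\chi_{b-j}+j}{p}\Big\rfloor
\ge\sigma+\sum_{j=0}^{r-1}\Big\lfloor\frac jp\Big\rfloor\,.
$$
Suppose that $\lambda_t\le p-m-2$. Then
$\lfloor(\lambda_t+j)/p\rfloor-\lfloor j/p\rfloor$ is at most $1$ for
all $j$, and is $0$ for $j\le m+1$. This gives
$\sigma\le\max(0,r-m-2)$, contrary to (\ref{eq:block}). The claim is
proved.

The entries of $\lambda$ in $P$ have sum at least $p\sigma$. They are
preceded by $t-1=b-r\ge n-m-\sigma$ entries, none smaller than
$\lambda_t$. Thus,
$$
|\lambda|\ge(n-m-\sigma)(p-m-1)+p\sigma=d_m+(\sigma-1)(m+1)\ge d_m\,,
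$$
which is (ii). \qed

For given $n,N,p,d$ and $m\ge0$, consider the following condition.
\begin{itemize}
\item[$(V_m)$] If $\chi$ has level $s\ge1$, $|\chi|\le d$ and
$|\chi|\equiv d\pmod p$, then $H^i(Y,L^\chi)=0$ for $i\le s+m$.
\end{itemize}
By Proposition \ref{pr:van}, it holds for all $m$ and $N$ if
$d\le\max(n,p-1)$. It holds for all $N$ if $m\le p-2$ and $d<d_m$.

\begin{example}\label{ex:spor}
Let $(n,N,p,d)=(2,3,3,4)$. The weights to be tested are $(1,0,3)$ and
$(0,1,3)$. The only possible moves are
$$
(1,0,3)\to(1,2,1)\qquad\text{and}\qquad(0,1,3)\to(0,2,2)\to(1,1,2)\,,
$$
and no partition is reached. By Lemma \ref{le:moves}, $(V_m)$ holds for
all $m$, although $d>d_1=3$.
\end{example}

\subsection{Divided powers of the quotient bundle}

\begin{proposition}\label{pr:main}
Assume $(V_m)$. Then the kernel of $\psi$ is the component of degree $d$
of $\ida\,\Gamma(U\otimes W)$. If $m\ge1$, then $\psi$ is onto, and
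$H^j(X,\Gamma^d(U\otimes Q))=0$ for $1\le j\le m-1$.
\end{proposition}

\Proof Write $W_U$, $Q_U$, $R_U$ for the tensor products of $U$ with
$W$, $Q$, $R$. We treat truncated powers first, and then pass to divided
powers by means of (\ref{eq:filt}).
\medskip

\noindent\emph{Truncated powers.} Let $0\le e\le d$ with
$e\equiv d\pmod p$. The composite map
$W_U^{(1)}\otimes\mathcal{O}_X\to Q_U^{(1)}\to S^p(Q_U)$ defines a
Koszul complex $\Kos$, with
$$
\Kos^{-s}=\Lambda^s(W_U^{(1)})\otimes S^{e-ps}(Q_U)\qquad(s\ge0)\,.
$$
By Lemma \ref{le:dict}(ii), its terms have no higher cohomology, so its
hypercohomology is computed by global sections. On these, the
differential is the Koszul differential of the $z_{ij}^p$ on
$S(W_U)/\ida$. Hence
\begin{equation}\label{eq:hyper}
\mathbb{H}^0(\Kos)=\big(\Sb(W_U)/\ida\,\Sb(W_U)\big)_e\,,\qquad
\mathbb{H}^j(\Kos)=0\quad(j>0)\,.
\end{equation}

Locally, $W_U^{(1)}\otimes\mathcal{O}_X$ is the direct sum of
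$R_U^{(1)}$, on which the map vanishes, and of $Q_U^{(1)}$, a basis of
which goes to a regular sequence. The inclusion of $R_U^{(1)}$ therefore
induces isomorphisms
$$
\mathcal{H}^{-s}(\Kos)\simeq\Lambda^s(R_U^{(1)})\otimes\Sb^{e-ps}(Q_U)\,.
$$
On $Y$, this bundle is filtered by line bundles $L^\chi$, with $\chi$ of
level $s$ and $|\chi|=e$. For $s\ge1$, condition $(V_m)$ shows that its
cohomology vanishes in degrees $i\le s+m$.

Let $\Kos'$ be the kernel of the augmentation $\Kos\to\Sb^e(Q_U)$. Its
cohomology sheaves are the $\mathcal{H}^{-s}(\Kos)$ with $s\ge1$. The
spectral sequence
$H^i(X,\mathcal{H}^{-s}(\Kos'))\Rightarrow\mathbb{H}^{i-s}(\Kos')$ gives
$\mathbb{H}^j(\Kos')=0$ for $j\le m$. Consequently, the map
\begin{equation}\label{eq:trunc}
\mathbb{H}^j(\Kos)\longrightarrow H^j\big(X,\Sb^e(Q_U)\big)
\end{equation}
is injective for $j\le m$ and bijective for $j\le m-1$.
\medskip

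\noindent\emph{Divided powers.} The map
$\Gamma^d(W_U)\otimes\mathcal{O}_X\to\Gamma^d(Q_U)$ respects the
filtrations $\Phi$. Put $e=d-ps$. The $s$th quotient of the filtration
of the target is
$$
\mathcal{G}_s=\Gamma^s(Q_U^{(1)})\otimes\Sb^e(Q_U)\,.
$$
The kernel of the surjection
$\Gamma^s(W_U^{(1)})\otimes\Sb^e(Q_U)\to\mathcal{G}_s$ is filtered by
the bundles
$$
\Gamma^u(R_U^{(1)})\otimes\Gamma^{s-u}(Q_U^{(1)})\otimes\Sb^e(Q_U)\,,
\qquad1\le u\le s\,,
$$
whose weights have level $u\ge1$ and sum $d$. By $(V_m)$, this kernel
has no cohomology in degrees $\le m+1$. Thus
\begin{equation}\label{eq:gr}
H^j(X,\mathcal{G}_s)\simeq
\Gamma^s(W_U^{(1)})\otimes H^j\big(X,\Sb^e(Q_U)\big)\qquad(j\le m)\,.
\end{equation}

Now combine (\ref{eq:hyper}), (\ref{eq:trunc}) and (\ref{eq:gr}). The map
$$
\psi_s:\ \Gamma^s(W_U^{(1)})\otimes\Sb^e(W_U)\longrightarrow
H^0(X,\mathcal{G}_s)
$$
induced by $\psi$ has kernel
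$\Gamma^s(W_U^{(1)})\otimes(\ida\,\Sb(W_U))_e$. If $m\ge1$, it is onto,
and $H^j(X,\mathcal{G}_s)=0$ for $1\le j\le m-1$. The last two
assertions of the proposition follow by induction along the filtration.

Finally, let $g\in\Phi_s$ be of degree $d$, with $\psi(g)=0$. Its class
modulo $\Phi_{s-1}$ is killed by $\psi_s$. Since (\ref{eq:filt}) is
$S(W_U)$-linear, we have $g=g'+g''$ with $g'\in\ida\,\Phi_s$ and
$g''\in\Phi_{s-1}$. Then $\psi(g'')=0$, and induction on $s$ gives
$g\in\ida\,\Gamma(W_U)$. \qed

\section{Torsion classes and the exact ranges}\label{sec:end}

\subsection{Torsion from projective space}

When $N=n+1$, the bundle $R$ has rank one. Its Frobenius twist
$R^{\otimes p}$ is then defined over $\Z$, and can be compared with
characteristic $0$.

\begin{proposition}\label{pr:tors}
Let $1\le m\le\min(n-1,p-2)$, and let $\gamma$ be a composition, possibly
empty, with all parts less than $p$. Suppose that over $\Q$, the module
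$S^\gamma V$ has a constituent $S_\nu V$ such that (with $\nu_0=\infty$)
\begin{equation}\label{eq:nu}
\nu_{n-m-1}\ge p-m-1>\nu_{n-m}\,.
\end{equation}
Then over $\Z$, the group $\Ext^m_G(S^pV\otimes S^\gamma V,S^JV)$ has
$p$-torsion for some $J\in\N^{n+1}$ of sum $p+|\gamma|$.
\end{proposition}

\Proof Take $N=n+1$ and $d=p+|\gamma|$, and work over the local ring
$\Z_{(p)}$. The dual of $S^\gamma V$ is then $S^\gamma V^*$. The map
$S^pV^*\to\Gamma^pV^*$ is diagonal in the monomial bases. Its entries
are units, except for the entries $p!$ on the pure powers. It gives an
exact sequence
$$
0\to S^pV^*\to\Gamma^pV^*\to(V^*\otimes\F_p)^{(1)}\to0\,.
$$
Tensor it with $S^\gamma V^*\otimes S^d(V\otimes W)$. The first term has
no higher cohomology, by (F1) and Nakayama's lemma. Applying Lemma
\ref{le:dict}(i) to the third term, we find
$$
\Ext^m_G\big(S^pV\otimes S^\gamma V,S^d(V\otimes W)\big)
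\simeq H^m\big(X_{\F_p},Q^{(1)}\otimes S^\gamma Q\big)
\simeq H^{m+1}\big(X_{\F_p},R^{\otimes p}\otimes S^\gamma Q\big)\,.
$$
The second isomorphism comes from the twisted tautological sequence,
since $S^\gamma Q$ has no higher cohomology and $m\ge1$.

The bundle $R^{\otimes p}\otimes S^\gamma Q$ is defined on
$\mathbb{P}^n_\Z$. Over $\Q$, its $H^{m+1}$ is nonzero by (F5) and
(\ref{eq:nu}). By semicontinuity, it is nonzero over $\F_p$. The
extension group is thus a nonzero $\F_p$-vector space. \qed

\subsection{Proof of Theorem \ref{th:Z}}

Take $k$ and $N$ larger than $d$ and $n$, so that all pairs of
compositions of $d$ occur in Lemma \ref{le:dict}(iii). Suppose that
$(V_m)$ holds. If $m=0$, Proposition \ref{pr:main} shows that
$E^{-1}(\F_p)$ is spanned by determinantal elements, and these come from
$E^{-1}(\Z)$. If $m\ge1$, it shows that $E^{m-1}(\F_p)=0$. In both cases,
(\ref{eq:uct}) implies that $E^m(\Z)$ has no $p$-torsion. This proves
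(i), and the absence of torsion in (ii) for $d<d_m$.

Suppose now that $0\le m\le\min(n-1,p-2)$ and $d\ge d_m$. There are
three cases.
\begin{itemize}
\item If $m=0$, consider the component $I=(d)$, $J=(1^d)$. By Example
\ref{ex:row}, $E^{-1}(\Z)$ vanishes there and $E^{-1}(\F_p)$ does not.
By (\ref{eq:uct}), $E^0(\Z)$ has $p$-torsion.

\item If $1\le m\le n-2$, let $\nu$ be the rectangle with $n-m-1$ rows of
length $p-m-1$, with $d-d_m$ cells added to its first row. It has size
$d-p$ and satisfies (\ref{eq:nu}). Proposition \ref{pr:tors} applies
with $\gamma=(1^{d-p})$.

\item If $m=n-1\ge1$, then $d_m=p$. Proposition \ref{pr:tors}, with
$\gamma$ and $\nu$ empty, gives $p$-torsion in some
$\Ext^m_G(S^pV,S^JV)$. Here $n<p$, so the trace splits the trivial
module off $\End(V^{\otimes(d-p)})$ over $\Z_{(p)}$. The torsion thus
survives when both arguments are tensored with $V^{\otimes(d-p)}$.
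\end{itemize}
In each case $E^m(\Z)$ has $p$-torsion, as required. \qed

\subsection{Proof of Theorem \ref{th:field}}

Parts (i) and (ii) are insensitive to field extensions, so we may take
$\K=\F_p$. If $d\le n(p-1)$, then $(V_0)$ holds, and the kernel is given
by Proposition \ref{pr:main}. If $d>n(p-1)$, Example \ref{ex:row} shows
that it is larger. Since nonzero determinantal elements exist exactly
for $d>n$, we obtain (i). Part (ii) is a case of Corollary
\ref{co:ring}.

Part (iii) differs from (ii) only if $\K=\F_q$ is finite. We may assume
$n\ge2$, since $GL_1$ acts on $T_d$ by scalars. The commutant of
$GL_n(\F_q)$ contains $\End_G(T_d)$, so the condition $d\le D(n,p)$ is
necessary. It implies $d<n(q-1)$, unless $q=2$ and $d=n$. We therefore
need the following comparison. For tensor space, comparisons of this
kind go back to Benson and Doty \cite{BD}, who assume $q>d$ or $n>d$.

\begin{lemma}
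If $d<n(q-1)$, every $GL_n(\F_q)$-morphism $S^IV\to S^JV$, with
$|I|=|J|=d$, is a $G$-morphism.
\end{lemma}

\Proof Composing with the surjection $V^{\otimes d}\to S^IV$, we get an
invariant $\theta$ of $GL_n(\F_q)$ in $(V^*)^{\otimes d}\otimes S^JV$.
Let $(e_i)$ be the basis dual to $(x_i)$. Give $e_i$ the weight
$\varepsilon_i$ and $x_i$ the weight $-\varepsilon_i$, and decompose
$\theta=\sum\theta_\chi$. The weights which occur have sum $0$ and
entries divisible by $q-1$, and they are permuted by $\SG_n$. For $i>1$,
the transvection $e_1\mapsto e_1+te_i$, $x_i\mapsto x_i-tx_1$ acts as
$\sum t^lF_i^{(l)}$, where $F_i^{(l)}$ has weight
$l(\varepsilon_i-\varepsilon_1)$. Taking $t=1$,
\begin{equation}\label{eq:inv}
\sum_{l\ge1}F_i^{(l)}\theta=0\,.
\end{equation}
If $\theta$ has weight $0$, the terms of (\ref{eq:inv}) vanish
separately. The same holds for all root subgroups, so that $\theta$ is
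$G$-invariant.

Otherwise, choose $\theta_\chi\ne0$ with $\chi_1$ maximal. Then
$\chi_1\ge q-1$. For $1\le l\le q-1$, the component of weight
$\chi+l(\varepsilon_i-\varepsilon_1)$ of (\ref{eq:inv}) is
$F_i^{(l)}\theta_\chi=0$, by maximality and divisibility. Among the
monomials of $S^JV$ occurring in $\theta_\chi$, take one of least degree
in $x_1$, and let $w\in(V^*)^{\otimes d}$ be its coefficient. On $S^JV$,
the $F_i^{(l)}$ with $l\ge1$ raise the degree in $x_1$. Hence
$F_i^{(l)}w=0$ for all $i>1$ and $1\le l\le q-1$.

The weight $(a_1,\dots,a_n)$ of $w$ has $a_1\ge q-1$. As $d<n(q-1)$,
there is an $i>1$ with $a=a_i\le q-2$. In a word occurring in $w$, mark
the $a$ letters $e_i$ and $a+1$ of the letters $e_1$. The words of $w$
which agree with it at the unmarked places form a nonzero vector of
weight $(a+1,a)$ in $\langle e_1,e_i\rangle^{\otimes(2a+1)}$. This vector
is killed by $F_i^{(l)}$ for $1\le l\le a+1$, hence for all $l\ge1$. It
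is a lowest weight vector for $GL_2$ whose weight is not antidominant,
which is impossible. \qed

There remains the case $q=2$, $d=n\ge2$ (for $n=2$, see \cite{BD}). The
element
$$
\sum_{v\in V,\ w\in V^*}w(v)\ v^{\otimes n}\otimes w^{\otimes n}
\ \in\ \End(V^{\otimes n})
$$
is invariant under $GL_n(\F_2)$. A monomial function has a nonzero sum
over $\F_2^n$ exactly when it involves all the variables. The
coefficient of $x_1\otimes\cdots\otimes x_n\otimes e_1\otimes
(e_1\otimes\cdots\otimes e_{n-1})$ is therefore $1$. This tensor has
nonzero weight, so our element is not $G$-invariant, and is not in the
image of $\phi_n$. The proof of Theorem \ref{th:field} is complete. \qed

\section{Howe duality}

We now restrict to matrices with at most $k$ rows and $k$ columns. Let
$\K$ be an infinite field of characteristic $p$. By (\ref{eq:fA}), the
$f_A$ with $A$ of size $k\times k$ span the same algebra of operators on
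$S^d(V\otimes\K^k)$ as the group $GL_k(\K)$.

\begin{theorem}\label{th:howe}
Let $n,k,d\ge1$. The group $GL_k(\K)$ spans the commutant of $GL_n(\K)$
on $S^d(\K^n\otimes\K^k)$ if and only if one of the following holds:
\begin{itemize}
\item[(1)] $k\le n$,
\item[(2)] $d\le\max\{n,\ p-1,\ (n-1)(p-2)+1\}$,
\item[(3)] $(n,k)=(1,2)$, and $d+1=ap^r$ with $1\le a<p$, $r\ge0$,
\item[(4)] $(n,k,p,d)=(2,3,3,4)$.
\end{itemize}
\end{theorem}

\Proof The question is whether the $f_A$ span $\Hom_G(S^IV,S^JV)$ for
all $I,J\in\N^k$ of sum $d$. A failure for $k$ is therefore a failure
for every larger $k$.

Case (1) is classical. The dimension of $\Hom_G(S^IV,S^JV)$ is then the
multiplicity of the weight $J$ in $S^IV$ \cite[Section 2.1]{Do2}, which
is the number of matrices with row sums $I$ and column sums $J$. The
$f_A$ are independent, because the coefficient of
$\bigotimes_jx_j^{J_j}$ in $f_A(\bigotimes_i\prod_jx_j^{b_{ij}})$ is
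$\delta_{A,B}$. Case (2) follows from Theorem \ref{th:field}(ii), and
case (4) from Example \ref{ex:spor} and Proposition \ref{pr:main}. From
now on, $k>n$ and $d>D(n,p)$.
\medskip

\noindent\emph{The case $n=1$.} Here $d\ge p$, and each $S^IV$ is a
line. The only $f_A:S^dV\to S^JV$ is the multinomial coefficient
$\binom dJ$, and the product $S^IV\to S^dV$ is bijective. Since the
$f_A$ span an algebra, duality holds if and only if no $\binom dJ$, for
$J\in\N^k$, is divisible by $p$. For $k=2$, this is (3), by Lucas'
theorem. For $k\ge3$, it fails for $J=(d-p,p-1,1)$.
\medskip

\noindent\emph{The case $n\ge2$, $d>n(p-1)$.} Take $N=n+1$ and
$\dim U=2$. Then $\ida=0$, so $\psi$ is bijective over $\Q$ by Lemma
\ref{le:dict}(ii). By semicontinuity, its target over $\K$ has at least
the dimension of its source. Now the source contains
$\Sb^{d_0}(W)\otimes\Gamma^{d-d_0}(W)$. This space is nonzero because
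$d_0\le(n+1)(p-1)$, and it is killed by $\psi$ because
$\Sb^{d_0}(Q)=0$. So $\psi$ is not onto, and duality fails for $k=n+1$.
\medskip

\noindent\emph{The case $n\ge2$, $D(n,p)<d\le n(p-1)$.} Then $p\ge3$ and
$d\ge d_1$. Let $\gamma\in\N^n$ be the partition of $d-p$ whose entries
differ by at most $1$. They are less than $p$. Every partition $\nu$ of
$d-p$ with at most $n$ parts dominates $\gamma$, so that $S_\nu V$
occurs in $S^\gamma V$ over $\Q$. If $n\ge3$, take
$$
\nu=\big(p-2+d-d_1,\ (p-2)^{n-3}\big)\,,
$$
where the exponent denotes repetition. If $n=2$, take $\nu=\gamma$. In
this case $d-p\le p-2$, so $\nu_1<p-2$ unless $(p,d)=(3,4)$.

Thus, apart from $(n,p,d)=(2,3,4)$, condition (\ref{eq:nu}) holds with
$m=1$. Proposition \ref{pr:tors} gives $p$-torsion in a component
$(I,J)$ of $E^1(\Z)$ with $I,J\in\N^{n+1}$. By (\ref{eq:uct}), duality
fails for $k=n+1$.

Finally, let $(n,p,d)=(2,3,4)$. The value $k=3$ is case (4). For
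$k\ge4$, every composition of $4$ has at most $k$ parts, and duality
fails by Theorem \ref{th:field}(ii). \qed

For $n\le k$, case (1) with $n$ and $k$ exchanged shows that $GL_n(\K)$
always spans the commutant of $GL_k(\K)$. Theorem \ref{th:howe} thus
also decides when the two groups span each other's commutants.

\footnotesize
\begin{thebibliography}{99}

\bibitem{An}{\sc H.H.~Andersen}, {\it The strong linkage principle},
J. Reine Angew. Math. {\bf 315} (1980), 53--59.

\bibitem{BD}{\sc D.~Benson} and {\sc S.~Doty}, {\it Schur--Weyl duality
over finite fields}, Arch. Math. {\bf 93} (2009), 425--435.

\bibitem{BEEO}{\sc J.~Brundan, I.~Entova-Aizenbud, P.~Etingof} and
{\sc V.~Ostrik}, {\it Semisimplification of the category of tilting
modules for $GL_n$}, Adv. Math. {\bf 375} (2020), {\tt arXiv:2002.01900}.

\bibitem{DKM}{\sc N.~Davidson, J.R.~Kujawa} and {\sc R.~Muth},
{\it Webs of type P}, {\tt arXiv:2109.03410}.

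\bibitem{DP}{\sc C.~De Concini} and {\sc C.~Procesi}, {\it A
characteristic free approach to invariant theory}, Adv. Math. {\bf 21}
(1976), 330--354.

\bibitem{De}{\sc M.~Demazure}, {\it A very simple proof of Bott's
theorem}, Invent. Math. {\bf 33} (1976), 271--272.

\bibitem{Do1}{\sc S.~Donkin}, {\it On tilting modules for algebraic
groups}, Math. Z. {\bf 212} (1993), 39--60.

\bibitem{Do2}{\sc S.~Donkin}, {\it The $q$-Schur algebra}, London Math.
Soc. Lecture Note Series {\bf 253}, Cambridge University Press, 1998.

\bibitem{DHT}{\sc G.~Duchamp, F.~Hivert} and {\sc J.-Y.~Thibon},
{\it Noncommutative symmetric functions VI: Free quasi-symmetric
functions and related algebras}, Internat. J. Algebra Comput. {\bf 12}
(2002), 671--717, {\tt arXiv:math/0105065}.

\bibitem{Fa}{\sc M.~Fang}, {\it Permanents, Doty coalgebras and dominant
dimension of Schur algebras}, Adv. Math. {\bf 264} (2014), 155--182.

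\bibitem{GR}{\sc Z.~Gao} and {\sc C.~Raicu}, {\it Cohomology of line
bundles on the incidence correspondence}, Trans. Amer. Math. Soc. Ser. B
{\bf 11} (2024), 64--97.

\bibitem{Gr}{\sc J.A.~Green}, {\it Polynomial representations of $GL_n$},
Lecture Notes in Math. {\bf 830}, Springer, 1980.

\bibitem{Ho}{\sc R.~Howe}, {\it Perspectives on invariant theory: Schur
duality, multiplicity-free actions and beyond}, Israel Math. Conf. Proc.
{\bf 8} (1995), 1--182.

\bibitem{Ja}{\sc J.C.~Jantzen}, {\it Representations of algebraic
groups}, 2nd ed., Math. Surveys Monogr. {\bf 107}, Amer. Math. Soc., 2003.

\bibitem{Ta}{\sc R.~Tange}, {\it Invariants in divided power algebras},
{\tt arXiv:2307.03037}.

\end{thebibliography}
\end{document}
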